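# The Kuperberg minimal set has Hausdorff dimension 8/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingebretson's theorem states that the minimal set of a Kuperberg flow has measure zero and Hausdorff dimension strictly between 2 and 3. We give a short elementary proof, which also finds the exact value. The dimension is 8/3 for every generic Kuperberg flow, and the transverse dimension is 2/3. The upper bound is one integral inequality for a planar map. The lower bound is an explicit Cantor set.

## 1. Introduction

**Previous results.** K. Kuperberg [K] constructed a smooth aperiodic flow on a three-dimensional plug. It has a unique minimal set $\mathcal M$ (see Ghys [Gh]). Hurder and Rechtman proved that, for a generic Kuperberg flow, $\mathcal M$ is the closure of the orbit of the notched Reeb cylinder [HR1, Theorem 17.1]. They also described $\mathcal M$ as a lamination with a Cantor transversal $\tau$.

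The best previous dimension result is due to Ingebretson [I, Theorems E and F and §12.4], who works with an explicit model of the flow. It states that $\tau$ and $\mathcal M$ are Lebesgue null, with
$$0<\dim_H\tau<1,\qquad 2<\dim_H\mathcal M<3 .$$
It also states that $\dim_H\tau$ is the unique zero of a pressure function, is continuous in the angular speed, and is computable. The proof codes a holonomy pseudogroup, estimates escape times and widths at every level, and applies thermodynamic formalism to interlaced pseudo-Markov systems. I know of no other proof. The survey [HR2, Theorem 4.5] quotes the bounds for $\mathcal M$ and suggests that the value depends sensitively on the construction.

**What is new.** A *radial segment* is a segment $J=\{2\le r\le 2+b,\ \theta=\theta_0,\ z=z_0\}$ in the notched Wilson plug, with $b>0$ and $|z_0|<1$. Let $\tau_J$ be the set of its points that lie in $\mathcal M$. The transversal of [I] has this form.

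Call $\tau_J$ a *product transversal* if it is a countable union of sets $\tau'$ such that $\mathcal M$ contains a bi-Lipschitz copy of $\tau'\times[0,1]^2$.

> **Theorem.** For every generic Kuperberg flow:
>
> 1. $\dim_H\mathcal M=8/3$. In particular, $\mathcal M$ is Lebesgue null.
> 2. $\dim_H\tau_J\ge 2/3$ for every radial segment $J$. Equality holds, and so $\tau_J$ is Lebesgue null, for every product transversal. It also holds for almost every radial segment in any rectangle $\{\theta=\mathrm{const}\}$ transverse to the flow.
> 3. The number $2/3$ is the unique zero of the dynamically defined pressure (9).

The dimension is independent of all parameters, so continuity and computability are immediate. The symbolic codings of [I] are not needed.

Three points of comparison with [I] should be made explicit.

* The smooth product structure over $\tau$ is an input to [I], attributed there to [HR1]. It enters Lemma D, on which Theorems E and F rest, and §12.4. I do not reprove it. Here it is used only to transfer the upper bound to one prescribed segment. Every other assertion is independent of it.
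* The numerical estimate $0.40105<\dim_H\tau<0.51826$ in [I, §12.3] is incorrect, by part 2. The width estimates of [I, §9.2] replace a tangent by its argument. This fails for returns just above the periodic orbit, and those returns produce the value $2/3$. Accordingly, our pressure differs from the one computed there.
* In the notation below, the insertion formula of [I, §6.2] is $X=x-\theta^2$. Taken literally, it violates the strict radius inequality that [I] also assumes. Our hypotheses cover any smooth correction that restores this inequality, such as $X=x-\theta^2-x^2$. The local estimates (Lemmas 2 and 3) also hold for the literal formula.

The only result on Kuperberg dynamics that we quote is [HR1, Theorem 17.1], which identifies the set being measured. Bounding dimension through integrals of the distance function is a classical device [HP, Ž]. No bounded distortion estimate is needed, because the expansion per step tends to infinity. The same feature appears in Good's work on continued fractions with growing digits [Go].

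## 2. Reduction to a planar map

### The plug

We recall the standard construction [K, HR1], writing $x=r-2$. Let $A=[-1,1]\times S^1$ and $W=A\times[-2,2]$, with coordinates $(x,\theta,z)$. The Wilson field is $f\,\partial_\theta+g\,\partial_z$, where $f$ and $g$ are smooth functions of $(x,z)$ such that:

* $f$ is odd in $z$ and vanishes near $\partial W$, and $f(0,-1)\neq0$;
* $g$ is even in $z$ and positive, except that $g(0,\pm1)=0$.

The Reeb cylinder is $\mathcal R=\{x=0,\ |z|\le1\}$.

There are disjoint closed discs $L_1,L_2\subset A$ and smooth embeddings $\sigma_i:L_i\times[-2,2]\to W$ with disjoint images. They carry vertical segments onto arcs of Wilson orbits. The notched Wilson plug $W'$ is the closure of the complement of the two images.

The Kuperberg plug is obtained from $W'$ by gluing $(q,z)$ to $\sigma_i(q,z)$ whenever $q\in L_i$ and $(q,z)\in\partial W$. The quotient map $\pi$ is locally a smooth embedding, so it preserves Hausdorff dimension. A Kuperberg orbit follows the Wilson field in $W'$, jumping from $\sigma_i(q,-2)$ to $(q,-2)$ and from $(q,2)$ to $\sigma_i(q,2)$. The set $\mathcal M$ is the closure of the orbit of $\pi(\mathcal R\cap W')$.

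On $L=L_1\cup L_2$ write
$$\sigma(q)=\sigma_i(q,-2)=(X,\Theta,Z),\qquad Y=1-|Z| .$$
The surface $\sigma(L)$ is transverse to the Wilson field. We use only the following further properties of a generic flow.

* **(H1)** Radius inequality: $X<x$ on $L$, except at one interior point $q_i=(0,\theta_i)$ of each $L_i$, where $X=Y=0$.
* **(H2)** Quadratic insertion: $X_{\theta\theta}(q_i)<0$.
* **(H3)** The Hessian of $g$ at $(0,\pm1)$ is positive definite.

By (H1) and compactness,
$$\min\{x-X:\ q\in L,\ x\ge a\}>0\qquad\text{for each }0<a\le 1. \tag{1}$$

### The map

Put
$$\varphi(x,y)=\frac fg(x,y-1),\qquad \Phi(x,y)=\int_{-1}^y\varphi(x,\eta)\,d\eta ,$$
and define the *entry map* $e:W\setminus\mathcal R\to A$ by
$$e(x,\theta,z)=\bigl(x,\ \theta-\Phi(x,1-|z|)\bigr).$$
Since $f/g$ is odd in $z$, we have $\Phi(x,1-|z|)=\int_{-2}^z f/g$ for $x\ne0$. Thus $e$ is a smooth submersion that is constant on Wilson orbits. For $x\neq0$ it gives the point where the orbit entered $W$.

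Set
$$\Gamma=\sigma^{-1}(\mathcal R),\qquad F=e\circ\sigma:L\setminus\Gamma\to A,\qquad N_0=\bigcup_{k\ge0}F^{-k}(\Gamma),\qquad N=\overline{N_0}.$$
By transversality, $F$ is a local diffeomorphism and $\Gamma$ lies in the smooth curve $\{X=0\}$. The first coordinate of $F$ is $X\le x$. It follows, using continuity, that
$$N\subset\{q\in L:X\ge0\},\qquad F(N\setminus\Gamma)\subset N. \tag{2}$$

**Lemma 1.**

(a) $\mathcal M\subset\pi\bigl(W'\cap(\mathcal R\cup e^{-1}N)\bigr)$.

(b) Let $p\in W'$. If $e(p),Fe(p),\dots,F^ke(p)$ all have $x>0$ and the last lies in $\Gamma$, then $\pi(p)\in\mathcal M$.

*Proof.* (a) The set $E=\mathcal R\cup e^{-1}N_0$ is invariant under the Wilson flow. For a glued pair of points,
$$(q,z)\in E\iff q\in N_0\iff\sigma_i(q,z)\in E.$$
So $\pi(W'\cap E)$ is invariant under the Kuperberg flow. It contains $\pi(\mathcal R\cap W')$ and lies in the compact set named in (a).

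(b) We first prove a standard fact [K, Gh]: if $x(q)>0$, the Kuperberg orbit of $(q,-2)$ visits every point of $W'$ on the Wilson orbit from $(q,-2)$ to $(q,2)$.

Fix $a>0$ and use downward induction on $x(q)\ge a$, in steps of the size given by (1). The Wilson orbit meets the insertions in finitely many arcs $\sigma_i(\{q'\}\times[-2,2])$. At the start of such an arc the Kuperberg orbit jumps to $(q',-2)$, whose $x$-coordinate is at least one step larger. By induction it reaches $(q',2)$, and so jumps to the end of the arc. This proves the fact.

Now let $p_j=F^je(p)$. Then $\pi(p_k,-2)=\pi\sigma(p_k)\in\mathcal M$. For $j<k$, the fact puts $\pi(p_j,-2)=\pi\sigma(p_j)$ on the orbit of $\pi(p_{j+1},-2)$. It also puts $\pi(p)$ on the orbit of $\pi(p_0,-2)$. ∎

### Local formulas

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the plug and, in §3, on an exponent $t$.

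Near $q_i$, measure $\theta$ from $\theta_i$. By (H1), $dX=dx$ at $q_i$. The Wilson field at $\sigma(q_i)$ is parallel to $\partial_\theta$, so by transversality $(X,Y)$ are smooth coordinates near $q_i$. With (H2), Taylor's formula gives $\kappa>0$ and $\mu\ne0$ such that
$$
\begin{aligned}
X&=x-\kappa\theta^2+O(x^2+|x\theta|+|\theta|^3),\\
X_\theta&=-2\kappa\theta+O(|x|+\theta^2),\\
Y&=\mu\theta+O(|x|+\theta^2).
\end{aligned}\tag{3}
$$
By (H1), a point with $X\ge0$ and small $x$ is close to $q_1$ or $q_2$. At such points (3) gives
$$x\asymp X+\theta^2\asymp X+Y^2. \tag{4}$$

By (H3), $|\varphi_x|\lesssim(x^2+y^2)^{-3/2}$, so $|\Phi_x|\lesssim x^{-2}$. Let $Q$ be the quadratic part of $g$ at $(0,-1)$. Substitute $\eta=xw$ in the integral for $\Phi_x$. As $x\downarrow0$ and $y/x\to+\infty$, dominated convergence gives
$$x^2\Phi_x(x,y)\to f(0,-1)\int_{\mathbb R}\partial_x(1/Q)(1,w)\,dw=-f(0,-1)\int_{\mathbb R}\frac{dw}{Q(1,w)} . \tag{5}$$
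The equality holds because $\int_{\mathbb R}d\eta/Q(x,\eta)$ is homogeneous of degree $-1$. Let $\lambda>0$ be the absolute value of this limit.

For $X>0$ near $q_i$, write $F=(X,\omega)$, where $\omega=\Theta-\Phi(X,Y)$ is regarded as a function of $(X,Y)$. Since $\Theta$ is smooth,
$$|\omega_Y|\asymp(X+|Y|)^{-2},\qquad|\omega_X|\lesssim X^{-2},\qquad X^2|\omega_X|\to\lambda\ \text{ as }X\downarrow0,\ Y/X\to+\infty. \tag{6}$$

## 3. The upper bound

**Lemma 2.** For each $0<t<1/3$ there is $\varepsilon>0$ such that $\dim_H\bigl(N\cap\{0<x<\varepsilon^2\}\bigr)\le2-t$.

*Proof.* Put $u=\sqrt x$. Measure distances, derivatives and areas in the coordinates $(u,\theta)$. This does not change Hausdorff dimension in $\{x>0\}$. For $0<\delta<1$ let
$$D=\delta+\operatorname{dist}(\cdot,N),\qquad m(u)=\int_{S^1}D(u,\theta)^{-t}\,d\theta,\qquad I=\int_0^\varepsilon m(u)\,u^{-1/2}\,du<\infty .$$
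We shall prove that, for small $\varepsilon$,
$$I\le C+C\varepsilon^{1-3t}I, \tag{7}$$
with $C$ independent of $\varepsilon$ and $\delta$. We split the integral according to whether $(u,\theta)$ lies in $P=\{q\in L:X>0\}$.

*Step 1: outside $P$.* By (3), $X=u^2-\kappa\theta^2+O(|(u,\theta)|^3)$ near $q_i$. By the Morse lemma, for small $u$ the set $\{X\ge0\}$ consists of two wedges bounded by four smooth graphs $\theta=\gamma_j(u)$. By (2), outside $P$ we have $D\gtrsim\min_j|\theta-\gamma_j(u)|$. Since $t<1$, this region contributes at most a constant to $I$.

*Step 2: a pointwise bound in $P$.* Put $v=\sqrt X$, so that $F=(v,\omega)$. By (H1) and (4),
$$v\le u\asymp v+|Y|,\qquad|\theta|\lesssim u.$$
Hence $|\nabla X|\lesssim u$ and $|\nabla Y|\lesssim1$. In particular $|\nabla v|\lesssim u/v$, and (6) gives
$$\|dF\|\lesssim G:=uv^{-4}+(v^2+|Y|)^{-2}.$$

Move from $q\in P$ along a segment of length at most $c/G(q)$. As long as $u$, $v^2$ and $v^2+|Y|$ stay within a factor 2 of their initial values, they change by $O(cu)$, $O(cv^4)$ and $O(c(v^2+|Y|)^2)$ respectively. For a small fixed $c$, they therefore stay within that factor on the whole segment. So the segment lies in $P$, and $\|dF\|\lesssim G(q)$ on it.

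We deduce that
$$D(Fq)\lesssim G(q)\,D(q). \tag{8}$$
Indeed, if $\operatorname{dist}(q,N)\le c/G(q)$, join $q$ to a nearest point of $N$ and use (2) and $G\ge1$. Otherwise (8) holds because $D$ is bounded.

*Step 3: integration over $P$.* In each wedge change variables to $(v,Y)$, which lie in $0<v<\varepsilon$, $|Y|\le C\varepsilon$. Since $dx\,d\theta\asymp dX\,dY$, we have $du\,d\theta\asymp(v/u)\,dv\,dY$. By (8), the wedge contributes at most a constant times
$$\int_0^\varepsilon\int_{|Y|\le C\varepsilon}H_v(Y)\,D(v,\omega)^{-t}\,dY\,dv,$$
where
$$H_v(Y)=v^{1-4t}(v+|Y|)^{t-3/2}+v\,(v+|Y|)^{-3/2}(v^2+|Y|)^{-2t}.$$

Fix $v$. Cut the $Y$-axis at the points $\pm Y_n$, where $Y_0=0$ and $Y_{n+1}=Y_n+(v^2+Y_n)^2$. On each resulting interval $T$ that meets $[-C\varepsilon,C\varepsilon]$, both $v+|Y|$ and $v^2+|Y|$ vary by at most a factor 2. So $H_v$ is constant on $T$ up to a bounded factor.

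By (6), $|\omega_Y|\asymp1/|T|$ on $T$. Thus $\omega$ covers the circle a bounded number of times there, and
$$\int_TD(v,\omega)^{-t}\,dY\lesssim|T|\,m(v).$$
Summing over $T$, the inner integral is $\lesssim m(v)\int_{\mathbb R}H_v$.

Finally, bound $(v^2+|Y|)^{-2t}$ by $|Y|^{-2t}$ and substitute $Y=vw$. The resulting integrals converge because $t<1/2$, and
$$\int_{\mathbb R}H_v\lesssim v^{1/2-3t}+v^{1/2-2t}\lesssim\varepsilon^{1-3t}\,v^{-1/2}.$$
This proves (7).

*Conclusion.* Fix $\varepsilon$ with $C\varepsilon^{1-3t}\le1/2$. Then $I\le2C$ for every $\delta$. The points of $\{0<u<\varepsilon\}$ within distance $\delta$ of $N$ therefore have area at most $(2\delta)^tI\lesssim\delta^t$.

So, for small $\delta$, a maximal $2\delta$-separated subset of a given compact subset of $N\cap\{0<u<\varepsilon\}$ has $O(\delta^{t-2})$ points. Each such compact set has dimension at most $2-t$, and countably many of them exhaust $N\cap\{0<u<\varepsilon\}$. ∎

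**Corollary.** $\dim_HN\le5/3$.

*Proof.* By (H1) and (2), $N\cap\{x\le0\}\subset\{q_1,q_2\}\subset\Gamma$. By (1) and (2), every point of $N$ is therefore carried by some iterate of $F$ into $\Gamma\cup(N\cap\{0<x<\varepsilon^2\})$. This set has dimension at most $2-t$. Since $F$ is a local diffeomorphism, so does the union of its iterated preimages. Let $t\uparrow1/3$. ∎

## 4. The lower bound

An *$h$-spiral* is a $C^1$ curve $x\mapsto(x,\gamma(x))\in A$, $h\le x\le2h$, such that
$$\lambda/2\le x^2|\gamma'(x)|\le2\lambda .$$

**Lemma 3.** For all small $h$, every $h$-spiral meets $\Gamma$. It also contains $\asymp1/h$ subarcs, separated in $x$ by $\gtrsim h^2$, each of which $F$ maps bijectively onto an $(h/4)$-spiral with $|dX/dx|\asymp h^{-3/2}$.

*Proof.* Measure $\theta$ from $\theta_1$, in the direction that makes $\mu>0$. The spiral makes $\asymp1/h$ complete turns $-\pi\le\theta\le\pi$, on which $|dx/d\theta|\asymp h^2$.

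In each turn consider the part $0\le\theta\le2\sqrt{h/\kappa}$. There $X=x-\kappa\theta^2+O(h^{3/2})$ by (3), so $X$ starts above $h/2$ and ends below $0$. Wherever $X\le h/2$ we have $\theta\asymp\sqrt h$. By (3), at these points
$$Y\asymp\sqrt h,\qquad-\frac{dX}{d\theta}\asymp\sqrt h$$
along the spiral. In particular the spiral has a point with $X=0$ and $Y>0$, and this point lies in $\Gamma$.

This part of the turn also has a unique subarc on which $X$ decreases from $h/2$ to $h/4$. On it $|dX/dx|\asymp h^{-3/2}$ and $|dY/dX|\lesssim h^{-1/2}$. By (6),
$$X^2\Bigl|\frac{d\omega}{dX}\Bigr|=X^2\bigl|\omega_X+O(h^{-3/2})\bigr|\to\lambda$$
uniformly as $h\to0$. So the image of the subarc is an $(h/4)$-spiral. Subarcs in different turns are separated by an angle of at least $\pi$, hence by $\gtrsim h^2$ in $x$. ∎

Let $J\subset W'$ be a radial segment, parametrized by $x$. Since $1-|z_0|>0$, (5) shows that $e$ maps $[h_0,2h_0]\subset J$ onto an $h_0$-spiral when $h_0$ is small. Fix such an $h_0$, on which constants may now depend, and put $h_k=4^{-k}h_0$.

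Iterating Lemma 3 gives nested finite families $\mathcal I_k$ of closed intervals in $J$. The map $F^k\circ e$ carries each member of $\mathcal I_k$ onto an $h_k$-spiral. Since $\prod_{j<k}h_j=2^{-k^2+O(k)}$, the chain rule gives the following for $k\ge1$.

* Each member of $\mathcal I_{k-1}$ has $\asymp1/h_{k-1}$ children, so $\#\mathcal I_k=2^{k^2+O(k)}$.
* Each member of $\mathcal I_k$ has length $2^{-3k^2/2+O(k)}$.
* Distinct members of $\mathcal I_k$ are at distance at least $d_k=2^{-3k^2/2-Ck}$, for some constant $C>0$.

By Lemmas 3 and 1(b), every one of these intervals meets the closed set $\tau_J$. Hence $\tau_J$ contains the Cantor set $\bigcap_k\bigcup\mathcal I_k$.

Define a probability measure $\nu$ on this Cantor set by dividing the mass of each interval equally among its children. A set $U$ with $d_{k+1}\le\operatorname{diam}U<d_k$ meets at most one member of $\mathcal I_k$. Therefore, for each $0<s<2/3$,
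$$\nu(U)\le2^{-k^2+O(k)}\le C_s(\operatorname{diam}U)^s .$$
Summing over any fine cover shows that $\mathcal H^s(\tau_J)>0$. Thus
$$\dim_H\tau_J\ge2/3 .$$

The same counts evaluate the pressure of this system of branches of $F$. The $k$-step expansion is exponential in $k^2$, so the appropriate normalization is $k^{-2}$:
$$p(s):=\lim_{k\to\infty}\frac1{k^2}\log_2\sum_{T\in\mathcal I_k}|T|^s=1-\frac{3s}2 . \tag{9}$$

## 5. Proof of the theorem

We use two textbook facts [M, Chapter 8 and Theorem 7.7].

* *Products:* $\dim_H(E\times[0,1]^n)=\dim_HE+n$.
* *Slices:* if $\dim_HE\le d$ and $d\ge n$, then almost every fibre of a Lipschitz map $E\to\mathbb R^n$ has dimension at most $d-n$.

**Part 1.** The set $e^{-1}N$ is the image of a subset of $N\times[-2,2]$ under the locally Lipschitz map
$$(x,\theta,z)\mapsto(x,\ \theta+\Phi(x,1-|z|),\ z).$$
Lemma 1(a) and the Corollary give $\dim_H\mathcal M\le8/3$.

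Conversely, the pairs $(\theta_0,z_0)$ at which a radial segment starts include a nonempty open set, namely the interior of $\mathcal R$ minus the insertions. By §4, the projection $\pi^{-1}\mathcal M\to\{(\theta,z)\}$ has fibres of dimension at least $2/3$ over all of them. Slicing gives $\dim_H\mathcal M\ge8/3$.

**Part 2.** The lower bound was proved in §4. For a product transversal, each piece $\tau'$ satisfies $\dim_H\tau'+2\le\dim_H\mathcal M=8/3$. Hence $\dim_H\tau_J=2/3$.

If $S$ is a rectangle transverse to the flow, flow boxes show that $\dim_H(\mathcal M\cap S)+1\le8/3$. Slicing by $z$ gives $\dim_H\tau_J\le2/3$ for almost every radial segment $J$ in $S$.

**Part 3** is formula (9). ∎
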